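# Stability of the unitary 3+1 and 4+1 fermionic models up to mass ratios 11 and 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ identical fermions coupled to a further particle by zero-range forces of infinite scattering length. We prove an explicit condition on the fermion-to-particle mass ratio $\alpha$ under which the energy is nonnegative. It gives stability for $\alpha\le 11$ if $N=3$ and for $\alpha\le10$ if $N=4$. The best earlier bounds were $5.291$ and about $3.1$, and the thresholds found numerically are $13.384$ and $13.279$. The known stability range is enlarged for every $N$ from 3 to 18.

## I. Introduction and Main Result

Zero-range interactions describe cold Fermi mixtures near a Feshbach resonance, but the model is meaningful only if its energy is bounded from below. Whether it is depends on the masses, and the stability region is known only in part [1]. For equal masses, Goto has recently proved stability for any number of particles of both species [2]. For unequal masses, rigorous results concern the $2+2$ system [3] and the $N+1$ system considered here.

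Let the $N$ fermions have mass $m_1$ and the other particle mass $m_0$, and set
$$
\alpha=\frac{m_1}{m_0},\qquad \sigma=\sin\theta=\frac{\alpha}{1+\alpha},\qquad c=\frac{\alpha}{1+2\alpha},\qquad \Lambda=\frac{2(\tan\theta-\theta)}{\pi\sigma^2},
$$
with $0<\theta<\pi/2$. The function $\Lambda$ increases with $\alpha$ and equals 1 at $\alpha\approx13.607$. Above this value the system is unstable for all $N\ge2$ [4]. It was shown in [4], and more directly by Correggi, Finco and Teta [5], that the system is stable if
$$
(N-1)\,\Lambda\le1. \tag{1}
$$
This is sharp for $N=2$ but deteriorates quickly with $N$. Moser and Seiringer [6] obtained a condition independent of $N$, whose numerical evaluation gives $\alpha\le 1/0.36\approx2.78$.

Numerical solutions of the few-body problem suggest that much more is true. They place the onset of instability at $13.384$ for $N=3$ [7] and at $13.279$ for $N=4$ [8]. In this note we close most of the gap in these two cases, and improve the known bounds for a range of larger $N$.

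| $N$ | earlier bound [4–6] | this note | numerical threshold [7,8] |
|---|---|---|---|
| 3 | 5.291 | **11** | 13.384 |
| 4 | 3.1 | **10** | 13.279 |
| 5 | 2.78 | **9.1** | |
| 6 | 2.78 | **8.4** | |
| 7 | 2.78 | **7.6** | |
| 10 | 2.78 | **5.5** | |
| 18 | 2.78 | **2.8** | |

*Table I. Mass ratios up to which the $N+1$ system is proved to be stable.*

In relative coordinates $\mathbf y_1,\dots,\mathbf y_N$ and suitable units, the free Hamiltonian is
$$
H_0=-\sum_i\Delta_{\mathbf y_i}-2\sigma\sum_{i<j}\nabla_{\mathbf y_i}\cdot\nabla_{\mathbf y_j}.
$$
We denote by $H$ the unitary Skornyakov–Ter-Martirosyan operator of [5]. It coincides with $H_0$ away from the planes $\mathbf y_i=0$. Its domain consists of antisymmetric functions whose average over the direction of $\mathbf y_i$ behaves as $(-1)^{i+1}\xi/|\mathbf y_i|+o(1)$ near these planes. The *charge* $\xi$ is an antisymmetric function of the other $N-1$ variables.

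Our condition contains a free parameter $\tau\ge0$. Define
$$
\gamma_\tau(x)=1+(1-2\tau)x+\frac{8\tau^2x^2}{5(1+x)},\qquad 
\Gamma=\max\{\gamma_\tau(-c),\,\gamma_\tau((N-2)c)\},
$$
$$
\delta=\frac{\tau^2c}{1-c}\cdot\frac{(N-2)c}{1+(N-2)c},\qquad \varkappa=\max\Big\{1,\frac{\delta}{0.22}\Big\},\qquad
\Lambda_*=\frac{1.1}{0.948}\cdot\frac{\Gamma\Lambda}{1+0.1/\varkappa}. \tag{2}
$$

**Theorem.** *Let $N\ge3$ and $\alpha\le11$. If $\Lambda_*\le1$ for some $\tau\geq0$, then*
$$
(\psi,H\psi)\ge0\qquad\text{for all }\psi\in D(H).
$$
*In particular this holds whenever $\alpha$ does not exceed the value in the third column of Table I.*

Already the choice $\tau=0$ improves on (1) for every $N\ge3$, since then $\Gamma=1+(N-2)c<N/2$. Our condition is not optimal and is not uniform in $N$. For large $N$ the bound of [6] remains better.

Section II recalls the energy form and Section III contains the proof. Section IV comments on what is lost in the estimates. Three elementary inequalities are verified in Appendix A.

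## II. The Energy Form

We take the following from [5, Sec. II]. A function $\psi\in D(H)$ is the sum of a regular part $w$ and the potential generated by its charge $\xi$, and
$$
(\psi,H\psi)=(w,H_0w)+\frac{2N}{\pi}\,\Phi(\xi),\qquad \Phi=\Phi_1+(N-1)\Phi_2 . \tag{3}
$$
Here
$$
\Phi_1(\xi)=2\pi^2\cos\theta\int d\mathbf k_1\cdots d\mathbf k_{N-1}\,L\,|\hat\xi|^2,\qquad
L^2=\sum_{i}k_i^2+2c\sum_{i<j}\mathbf k_i\cdot\mathbf k_j,
$$
$$
\Phi_2(\xi)=\int d\breve{\mathbf K}\int d\mathbf p\,d\mathbf p'\;G(\mathbf p,\mathbf p',\breve{\mathbf K})\,\overline{\hat\xi(\mathbf p,\breve{\mathbf K})}\,\hat\xi(\mathbf p',\breve{\mathbf K}).
$$
The symbol $\breve{\mathbf K}$ stands for the $N-2$ spectator momenta, and
$$
G(\mathbf k_1,\dots,\mathbf k_N)^{-1}=\sum_i k_i^2+2\sigma\sum_{i<j}\mathbf k_i\cdot\mathbf k_j .
$$

Since $H_0\ge0$, the first statement of the Theorem follows from
$$
\Phi(\xi)\ge(1-\Lambda_*)\,\Phi_1(\xi). \tag{4}
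$$
We prove (4) for $\alpha\le11$ and all antisymmetric $\xi$ with $\Phi_1(\xi)<\infty$.

*Remark.* For finite scattering length one uses the same forms with a constant $\mu>0$ added to $G^{-1}$ and to $L^2\cos^2\theta$. This only increases the quantities $L^2$ and $D_j$ below, so the proof of (4) is unchanged. As explained after Theorem 1 of [6], inequality (4) with $\Lambda_*<1$ then makes the quadratic form of the model closed and bounded from below, for any scattering length.

## III. Positivity of the Energy

The factor $N-1$ in (1) appears because each of the $N-1$ exchange terms is compared with the whole of $\Phi_1$. Following an idea of [6], we give each term only a share of $\Phi_1$, and we keep only the odd partial waves.

The shares used here differ from those of [6]. They are quadratic forms in the momenta, in the spirit of the Hall–Post inequalities [9], and each contains part of the recoil energy. The remaining problem has one momentum variable. We diagonalize its $p$-wave part exactly, with the spectator energy kept, and reduce it to a Hardy–Rellich inequality on the half-line.

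### A. Change of variables

For $j=1,\dots,N-1$ let
$$
\mathbf K_j=\sum_{i\ne j}\mathbf k_i,\qquad \mathbf u_j=\mathbf k_j+c\mathbf K_j,\qquad \mathbf b_j=\tau c\,\mathbf K_j,\qquad D_j=(1-c)\Big(\sum_{i\ne j}k_i^2+cK_j^2\Big).
$$
Then $L^2=u_j^2+D_j$, and neither $\mathbf b_j$ nor $D_j$ depends on $\mathbf k_j$. The share of the $j$-th term will be proportional to
$$
q_j=|\mathbf u_j-\mathbf b_j|^2+\tfrac35\,b_j^2 .
$$
For a suitable $\tau$, the vectors $\mathbf u_j-\mathbf b_j$ are proportional to the Radau coordinates, which diagonalize $L^2$.

**Lemma 1.** *One has $\sum_j q_j\le\Gamma L^2$ and $b_j^2\le\delta D_j$.*

*Proof.* Let $C$ be the $(N-1)\times(N-1)$ matrix with zero diagonal and all other entries equal to $c$. Its eigenvalues are $-c$ and $(N-2)c$. The quadratic forms $L^2$ and $\sum_jq_j$ have matrices $1+C$ and $(1+(1-\tau)C)^2+\frac35\tau^2C^2$. On the eigenspace $C=x$ their ratio is $\gamma_\tau(x)$, which proves the first claim.

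For the second, $K_j^2\le(N-2)\sum_{i\neq j}k_i^2$ gives $D_j\ge(1-c)\big(\frac1{N-2}+c\big)K_j^2$. ∎

By antisymmetry, any of the $N-1$ arguments of $\hat\xi$ may be taken as the active one in $\Phi_2$. Take the $j$-th, and put $\mathbf u=\mathbf p+c\mathbf K_j$, $\mathbf v=\mathbf p'+c\mathbf K_j$. Since $c=\sigma/(1+\sigma)$,
$$
G^{-1}=u^2+v^2+2\sigma\,\mathbf u\cdot\mathbf v+D_j\cos^2\theta .
$$
For fixed spectators we are thus led to the form
$$
T(\phi)=\frac1{2\pi^2\cos\theta}\int d\mathbf u\,d\mathbf v\,\frac{\overline{\phi(\mathbf u)}\,\phi(\mathbf v)}{u^2+v^2+2\sigma\,\mathbf u\cdot\mathbf v+D\cos^2\theta}.
$$

**Proposition.** *Let $\alpha\le11$, $D>0$, $b^2\le\delta D$ and $q=|\mathbf u-\mathbf b|^2+\frac35b^2$. Then*
$$
T(\phi)\ge-\frac{1.1}{0.948}\cdot\frac{\Lambda}{1+0.1/\varkappa}\int d\mathbf u\,\frac{q}{\sqrt{u^2+D}}\,|\phi|^2 . \tag{5}
$$

Integrating (5) over the spectators, summing over $j$ and using Lemma 1, we get $(N-1)\Phi_2\ge-\Lambda_*\Phi_1$. This is (4). It remains to prove the Proposition, and by scaling we may take $D=1$.

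### B. Expansion in spherical harmonics

Write $u=\sinh\eta$, $v=\sinh\eta'$ and
$$
\phi(u\boldsymbol\omega)=\frac{F_\eta(\boldsymbol\omega)}{\sinh\eta\cosh\eta},\qquad F_\eta=\sum_{l,m}f_{lm}(\eta)\,Y_l^m .
$$
Then
$$
\int d\mathbf u\,\frac{q\,|\phi|^2}{\sqrt{u^2+1}}=\int_0^\infty\frac{d\eta}{\cosh^2\eta}\int d\boldsymbol\omega\;q\,|F_\eta|^2,\qquad
T(\phi)=\sum_{l,m}(-1)^l(f_{lm},A_lf_{lm}). \tag{6}
$$
The operator $A_l$ on $L^2(0,\infty)$ has kernel
$$
A_l(\eta,\eta')=\frac{Q_l(\zeta)}{\pi\sigma\cos\theta},\qquad \zeta=\frac{u^2+v^2+\cos^2\theta}{2\sigma uv},
$$
where $Q_l$ is the Legendre function of the second kind. We have $\zeta\ge\cosh(\eta-\eta')/\sigma\ge12/11$. So the kernels are dominated by integrable convolution kernels, and the operators are bounded.

We use the expansion
$$
Q_l(\zeta)=\sum_{k\ge0} q_{lk}\,\zeta^{-k-1},\qquad q_{lk}=\tfrac12\int_{-1}^1 z^kP_l(z)\,dz\ge0 .
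$$
Each $\zeta^{-k-1}$ is a positive semidefinite kernel, because
$$
\zeta^{-k-1}=\frac{(2\sigma uv)^{k+1}}{k!}\int_0^\infty dr\,r^ke^{-r(u^2+v^2+\cos^2\theta)} .
$$
Hence the terms with even $l$ in (6) are nonnegative, and we drop them.

For odd $k$ the ratio $q_{3k}/q_{1k}=(k-1)/(k+4)$ increases with $k$, so $Q_3/Q_1$ decreases with $\zeta$. At $\zeta=12/11$ we have $Q_1=0.7102\ldots$ and $Q_3=0.2144\ldots$. Since $Q_l(\zeta)$ decreases with $l$, it follows that
$$
0\le A_l(\eta,\eta')\le0.31\,A_1(\eta,\eta')\qquad(l\ge3). \tag{7}
$$

The weight $q$ is not rotation invariant. The next lemma replaces it by one that is. Let $\Pi_1$ project onto $l=1$, and let $\Pi'$ project onto odd $l\ge3$.

**Lemma 2.** *Let $y=b^2/u^2$ and $h(y)=\min\{0.1,\ 0.86\,y/(1+2y)\}$. For $F\in L^2(S^2)$,*
$$
\int d\boldsymbol\omega\;q(u\boldsymbol\omega)\,|F|^2\ge u^2\Big[\frac{\|\Pi_1F\|^2}{1+h(y)}+0.31\,\|\Pi'F\|^2\Big].
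$$

*Proof.* Let $z$ be the cosine of the angle between $\boldsymbol\omega$ and $\mathbf b$. Put $X=1+\frac85y$, $Z=X-0.31$ and $x=4y/(XZ)$. Then $x\le3/4$, because
$$
3XZ-16y=2.07-7.888\,y+7.68\,y^2>0 .
$$
We have $q/u^2=X-2\sqrt y\,z$. Split $F$ into its even and odd parts $F_e,F_o$ and minimize over $F_e$:
$$
u^{-2}\int d\boldsymbol\omega\,q\,|F|^2\ge\Big(F_o,\big(X-\tfrac{4y}{X}z^2\big)F_o\Big)=0.31\,\|F_o\|^2+Z\,\big(F_o,(1-xz^2)F_o\big).
$$

A normalized harmonic $Y$ with $l=1$ satisfies $(Y,z^{2k}Y)\le3/(2k+3)$. Indeed, this form is diagonal in $m$ and is largest for $m=0$. The Schwarz inequality therefore gives
$$
\|\Pi_1F\|^2\le I(x)\,\big(F_o,(1-xz^2)F_o\big),\qquad I(x)=\sum_{k\ge0}\frac{3x^k}{2k+3}.
$$
Appendix A.1 shows that $0.31+Z/I(x)\ge1/(1+h(y))$, which completes the proof. ∎

### C. Diagonalization

The substitution $u=\sinh\eta$ is known to diagonalize the $s$-wave kernel [10,11]. We reach the $p$-wave by a Darboux transformation. Let
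$$
\mathcal L=-\frac{d^2}{d\eta^2}+\frac{2}{\sinh^2\eta}\qquad\text{on }L^2(0,\infty).
$$
This operator is essentially self-adjoint on $C_c^\infty(0,\infty)$.

**Lemma 3.** *$A_1=\lambda(\sqrt{\mathcal L})$, where*
$$
\lambda(s)=\frac1{\sigma^2\cos\theta}\int_0^\theta d\vartheta\,\sin\vartheta\,\frac{\sinh s\vartheta}{\sinh(\pi s/2)},\qquad\lambda(0)=\Lambda .
$$

*Proof.* Let $\mathcal B=-\partial_\eta+\coth\eta$ on $H_0^1(0,\infty)$, and let $\Delta_D$ be the Dirichlet Laplacian. Then $\mathcal B^*\mathcal B=1-\Delta_D$ and $\mathcal B\mathcal B^*=1+\mathcal L$. The kernel of $\mathcal B^*$ is trivial, since $1/\sinh\eta\notin L^2$. So $U=\mathcal B(1-\Delta_D)^{-1/2}$ is unitary, and $\mathcal L=U(-\Delta_D)U^*$.

Put $x_\pm=\eta\pm\eta'$ and $n(x)=Q_1(\cosh x/\sigma)$. The factorization
$$
u^2+v^2+\cos^2\theta\pm2\sigma uv=(\cosh x_+\mp\sigma)(\cosh x_-\pm\sigma)
$$
gives $Q_0(\zeta)=Q_0(\cosh x_-/\sigma)-Q_0(\cosh x_+/\sigma)$. Using $Q_1(\zeta)=\zeta Q_0(\zeta)-1$ and differentiating, we find
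$$
(\partial_{\eta'}+\coth\eta')\,Q_1(\zeta)=(-\partial_\eta+\coth\eta)\,[\,n(x_-)-n(x_+)\,],
$$
because both sides are equal to
$$
\frac{\cosh\eta'}{\sigma\sinh\eta}\,Q_0(\zeta)-\frac12\,\partial_{\eta'}\ln\big[(\cosh^2x_+-\sigma^2)(\cosh^2x_--\sigma^2)\big].
$$
Thus $A_1\mathcal B=\mathcal BM$ on $C_c^\infty$, where $M$ has kernel $[n(x_-)-n(x_+)]/(\pi\sigma\cos\theta)$.

The operator $M$ is a convolution restricted to odd functions. To compute its multiplier we use
$$
n(x)=\frac1\sigma\int_0^\theta\frac{\sin^2\vartheta\cos\vartheta\,d\vartheta}{\cosh^2x-\sin^2\vartheta},\qquad
\int_{\mathbb R}\frac{\cos sx\;dx}{\cosh^2x-\sin^2\vartheta}=\frac{\pi\sinh s\vartheta}{\sin\vartheta\cos\vartheta\,\sinh(\pi s/2)} .
$$
These give $M=\lambda(\sqrt{-\Delta_D})$. By density $A_1U=UM$, and the claim follows. ∎

Up to a constant factor, $\lambda$ is the function $S_1$ of [5], which is obtained there after setting $D=0$. Appendix A.2 shows that, for $\alpha\le11$ and real $s$,
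$$
\lambda(s)\le\frac{\Lambda}{P(s^2)},\qquad P(x)=1+0.28\,x+0.0079\,x^2 . \tag{8}
$$
Consequently $A_1\le\Lambda\,P(\mathcal L)^{-1}$.

### D. Bound from below

From now on $t=e^{-2\eta}$ and $h_0(t)=\min\{0.1,\ 0.77\,t\}$.

**Lemma 4.** *Let $V=0.948\,(1+h_0(t))\coth^2\eta$. Then $P(\mathcal L)^{-1}\le V^{-1}$.*

*Proof.* We can write $P(x)=0.0079\,(x+a_1)(x+a_2)$ with $a_1,a_2>4$. For $a>0$ the resolvent $(\mathcal L+a)^{-1}$ has a positive kernel. It also has the following property: if $\varphi\ge0$ is smooth on $(0,\infty)$ and $(\mathcal L+a)\varphi=\rho\ge0$ pointwise, then $(\mathcal L+a)^{-1}\rho\le\varphi$. This follows from the maximum principle on $[\varepsilon,1/\varepsilon]$ by letting $\varepsilon\to0$.

Take
$$
\chi=t^{0.215}(1-t)^2(1-0.3\,t).
$$
Appendix A.3 shows that $(\mathcal L+a_1)\chi\ge0$ and $P(\mathcal L)\chi\ge V\chi$ pointwise. Applying the property above twice gives $P(\mathcal L)^{-1}(V\chi)\le\chi$. The Schur test with the positive function $V\chi$ now proves the lemma. ∎

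*Proof of the Proposition.* By (6), (7), (8) and Lemmas 3 and 4,
$$
T(\phi)\ge-\frac{\Lambda}{0.948}\int_0^\infty d\eta\,\tanh^2\eta\,\Big[\frac{\|\Pi_1F_\eta\|^2}{1+h_0(t)}+0.31\,\|\Pi'F_\eta\|^2\Big]. \tag{9}
$$
For the terms with $l\geq3$ we used $(f,A_lf)\le0.31\,(|f|,A_1|f|)$ and $h_0\ge0$.

We compare (9) with Lemma 2. We have
$$
y\le\frac{\delta}{\sinh^2\eta}\le\frac{0.88\,\varkappa\,t}{(1-t)^2}.
$$
The function $y/(1+2y)$ is increasing and concave and vanishes at 0. Therefore
$$
\frac{0.86\,y}{1+2y}\le\varkappa\,\frac{0.7568\,t}{1-0.24\,t+t^2}\le0.77\,\varkappa\,t .
$$
It follows that
$$
\frac{1+h(y)}{1+h_0(t)}\le\frac{1+\min\{0.1,\,0.77\varkappa t\}}{1+\min\{0.1,\,0.77t\}}\le\frac{1.1}{1+0.1/\varkappa}.
$$
The last constant is at least 1. Inserting Lemma 2 and the first identity of (6) into (9), we obtain (5). ∎

This proves (4), and with it the first statement of the Theorem.

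For the second statement, note that $\gamma_\tau$ is convex, so $\Gamma$ is its maximum over the interval $[-c,(N-2)c]$. Hence, at fixed $\tau$, the quantities $\Gamma$, $\delta$ and $\Lambda_*$ are nondecreasing in both $\alpha$ and $N$. It is therefore enough to evaluate (2) at the endpoints. The last four columns below are rounded upwards.

| $N$ | $\alpha$ | $\tau$ | $\Lambda$ | $\Gamma$ | $\delta$ | $\Lambda_*$ |
|---|---|---|---|---|---|---|
| 3 | 11 | 0.45 | 0.8592 | 1.0980 | 0.061 | 0.996 |
| 4 | 10 | 0.505 | 0.8020 | 1.1815 | 0.114 | 0.9996 |
| 5 | 9.1 | 0.55 | 0.7488 | 1.2619 | 0.161 | 0.997 |
| 6 | 8.4 | 0.6 | 0.7061 | 1.3373 | 0.211 | 0.997 |
| 7 | 7.6 | 0.65 | 0.6558 | 1.4211 | 0.262 | 0.998 |
| 10 | 5.5 | 0.75 | 0.5149 | 1.7596 | 0.374 | 0.993 |
| 18 | 2.8 | 0.7 | 0.3067 | 2.9233 | 0.315 | 0.973 |

In every row $\Lambda_*<1$, and the Theorem is proved.

## IV. Conclusions

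The critical mass ratio of the $3+1$ system is now rigorously confined to the interval $[11,\,13.607]$, and that of the $4+1$ system to $[10,\,13.607]$. For $N=4$, the proved range extends past the value $9.672$ at which a universal five-body bound state is predicted to appear [8].

The main loss in the argument comes from discarding the repulsive even partial waves. To compensate we added the term $\frac35b_j^2$ to $q_j$, and the sum of these terms makes $\Gamma$ grow with $N$. Also, antisymmetry among the spectators was used only to identify the $N-1$ exchange terms. Both points are natural targets in any attempt to reach the numerical thresholds.

## Appendix A: Three elementary inequalities

### 1. The angular inequality

We first show that
$$
I(x)\big(1-\tfrac35x-\tfrac18x^2\big)\le1\qquad(0\le x\le\tfrac34).
$$
The product equals $1+\sum_{k\ge2}d_kx^k$, where
$$
(2k+3)\,d_k=3-\frac95\cdot\frac{2k+3}{2k+1}-\frac38\cdot\frac{2k+3}{2k-1}.
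$$
This expression increases with $k$ and is positive for $k=3$. So $\sum_{k\ge2}d_kx^{k-2}$ increases with $x$, and it suffices to check $x=3/4$. There
$$
I=4\Big(\tfrac2{\sqrt3}\ln(2+\sqrt3)-1\Big)<2.083,
$$
and the other factor is less than $0.4797$. The product is less than 1.

Consequently
$$
0.31+\frac Z{I(x)}\ge X-\frac{12y}{5X}-\frac{2y^2}{X^2Z}=\frac{\mathcal N}{\mathcal D},
$$
where
$$
\mathcal N=0.69+3.256\,y+4.4896\,y^2+8.97024\,y^3+6.5536\,y^4,
$$
$$
\mathcal D=0.69+3.808\,y+6.8864\,y^2+4.096\,y^3 .
$$
Using $y^3\ge0.4y^2-0.04y$ and $y^4\ge0.08y^2-0.0016$ in the first line below, we get
$$
1.1\,\mathcal N-\mathcal D\ge0.0574-0.4573\,y+0.937\,y^2,
$$
$$
(1+2.86\,y)\,\mathcal N-(1+2y)\,\mathcal D\ge y\,(0.0414-0.701\,y+3.94\,y^2).
$$
Both quadratics have negative discriminant. Hence $\mathcal N/\mathcal D\ge1/(1+h(y))$.

### 2. Proof of (8)

Let $m_k$ be the mean of $\vartheta^{2k}$ for the probability density on $[0,\theta]$ proportional to $\vartheta\sin\vartheta$. Then
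$$
\frac{\lambda(s)}{\Lambda}=\frac{\sum_km_k\,s^{2k}/(2k+1)!}{\sum_k(\pi/2)^{2k}s^{2k}/(2k+1)!}.
$$
The $m_k$ increase with $\theta$, so we may take $\alpha=11$, where $\theta=1.159658\ldots$. Integration by parts gives $m_1<0.785$ and $m_2<0.743$. Since $\sin\vartheta/\vartheta$ is decreasing, we also have
$$
m_k\le\frac{3\theta^{2k}}{2k+3}\le\frac{3\,(1.345)^k}{2k+3},
$$
which we use for $k\ge3$.

Comparing Taylor coefficients, (8) follows if, for all $k\ge1$,
$$
m_k+0.28\,(2k+1)(2k)\,m_{k-1}+0.0079\,(2k+1)(2k)(2k-1)(2k-2)\,m_{k-2}\le(\pi^2/4)^k .
$$
The first five cases are:

| $k$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| left side at most | 2.465 | 6.087 | 14.8 | 35.1 | 79.3 |
| right side at least | 2.467 | 6.088 | 15.0 | 37.0 | 91.4 |

From $k=5$ on, the upper bound for each of the three terms grows at every step by a factor less than $2.4<\pi^2/4$. So the inequality holds for all $k$.

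### 3. The function $\chi$

Since $2/\sinh^2\eta=8t/(1-t)^2$, the function $\chi_g=t^{g/2}(1-t)^2$ satisfies
$$
\mathcal L\chi_g=t^{g/2}(1-t)(Bt-A),\qquad A=g^2,\quad B=(g+4)^2,
$$
$$
\mathcal L^2\chi_g=t^{g/2}\Big[A^2-(g+2)^2(A+B)\,t+B^2t^2+\frac{8t(Bt-A)}{1-t}\Big].
$$
We have $\chi=\chi_{0.43}-0.3\,\chi_{2.43}$. The first formula gives $\mathcal L\chi\ge t^{0.215}(1-t)(8t-0.185)$, and so $(\mathcal L+a_1)\chi\ge0$.

The two formulas together give $P(\mathcal L)\chi=t^{0.215}R(t)/(1-t)$, with
$$
R(t)\ge0.9484+1.7758\,t-4.0076\,t^2+0.9615\,t^3+0.8783\,t^4 .
$$
The inequality $P(\mathcal L)\chi\ge V\chi$ is equivalent to $R\ge0.948\,(1+h_0)\,S$, where
$$
S=(1+t)^2(1-t)(1-0.3t)=1+0.7\,t-1.3\,t^2-0.7\,t^3+0.3\,t^4 .
$$

For $0\le t\le0.13$,
$$
R-0.948\,(1+0.77t)\,S\ge t\,(0.3822-3.2862\,t+2.574\,t^2+1.07\,t^3).
$$
The cubic is decreasing on this interval and exceeds $0.0008$ at $t=0.13$.

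For $0.13\le t\le1$,
$$
R-1.0428\,S\ge p(t):=-0.0944+1.0458\,t-2.652\,t^2+1.6914\,t^3+0.5654\,t^4 .
$$
Here $p(0.13)>0.0006$, and $p$ is increasing on $[0.13,\,0.2]$. On $[0.2,\,1]$,
$$
p(t)\ge(t-0.52)^2(0.56\,t^2+2.27\,t-0.44)+0.023-0.0223\,t>0 .
$$
This completes the verification.
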